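\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On the Speed of One-Dimensional Random Walks in Random Environment Driven by Fractional Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A random walk in an i.i.d.\ environment on $\Z$ can be transient and still have speed zero. We prove that this classical regime of Solomon is unstable under long-range dependence. If an arbitrarily small multiple of fractional Gaussian noise with any Hurst parameter $H>\frac12$ is added to the noise which drives the steps, then every transient walk in a uniformly elliptic i.i.d.\ environment becomes ballistic. The same holds for purely fractional noise with $H$ slightly above $\frac12$. Both results follow from a finite-size criterion for ballisticity which is valid for all $H\in(\frac12,1)$ and allows traps of unbounded depth. The proof compares the walk with a Markov chain having stretched exponential jumps, and bounds the depth of its traps by a capped Derrida--Retaux recursion.
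\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

This article is concerned with the speed of the nearest-neighbour walk
\begin{equation}\label{eq:walk}
X_0=0,\qquad X_{n+1}=\begin{cases}X_n+1,&\omega_{X_n}+\xi_n>0,\\ X_n-1,&\omega_{X_n}+\xi_n\le 0.\end{cases}
\end{equation}
The \emph{environment} $\omega=(\omega_x)_{x\in\Z}$ is random with $|\omega_x|\le M$. The \emph{noise} is independent of $\omega$ and has the form
\begin{equation}\label{eq:noise}
\xi_n=\sigma\zeta_n+s\,\xi^H_n,\qquad \sigma\in[0,1],\quad s\in(0,1].
\end{equation}
Here $\zeta$ is a sequence of independent standard Gaussians, and $\xi^H_n=B^H_{n+1}-B^H_n$ are the increments of an independent fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$. Their correlations decay like $n^{2H-2}$ and are not summable. We call the walk \emph{ballistic} if there is a deterministic $v>0$ such that $\liminf_{n\to\infty}X_n/n\ge v$ almost surely.

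Suppose for a moment that $\omega$ is i.i.d.\ and $\xi=\zeta$. Then \eqref{eq:walk} is the usual random walk in random environment. It steps from $x$ to $x+1$ with probability $\Phi(\omega_x)$, where $\Phi$ is the normal distribution function, and every uniformly elliptic i.i.d.\ environment is of this form. Put $\rho_x=\Phi(-\omega_x)/\Phi(\omega_x)$. Solomon \cite{Sol75} proved that $X_n\to+\infty$ if and only if $\bE\log\rho_0<0$, whereas the walk is ballistic if and only if $\bE\rho_0<1$. Hence the walk is transient with speed zero when
\begin{equation}\label{eq:zero}
\bE\log\rho_0<0\le\log\bE\rho_0 .
\end{equation}
Its limit laws were found by Kesten, Kozlov, and Spitzer \cite{KKS75}. The slowdown is caused by traps: a stretch of $r$ sites which pushes to the left has exponentially small probability in $r$, but it holds the walk for an exponentially long time. This is a basic example of anomalous transport in disordered media, see \cite{Zei04,BF16}. It is also specific to the line. For uniformly elliptic i.i.d.\ environments in dimension $d\ge2$, a proof that directional transience implies ballisticity is given in the recent preprint \cite{OAI26}.

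We study two questions on noise with long memory:
\begin{enumerate}[label=($\mathrm{Q}_{\arabic*}$)]
\item Does the zero-speed regime \eqref{eq:zero} survive when the noise is long-range dependent?
\item Can ballisticity of \eqref{eq:walk} be read off from a finite box, although the environment contains arbitrarily deep traps?
\end{enumerate}
The closest earlier results deal with Markovian walks:
\begin{enumerate}[label=($\mathrm{Q}_{\arabic*}$)]
\item The classification of the speed extends to ergodic environments \cite{Zei04} and to walks on a strip \cite{BG00,Gol08}, which can encode a finite amount of memory. Transience with speed zero occurs in both settings. Comets and Popov \cite{CP12} obtain positive speed for walks with unbounded jumps, under a strong transience assumption that rules out long traps. Fractional noise in a random potential has been studied numerically, for a different model, in \cite{Goy18}.
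\item Finite-size criteria for $d\ge2$ are due to Sznitman \cite{Szn02} and to Berger, Drewitz, and Ram\'{\i}rez \cite{BDR14}. For $d=1$, fast decay of the probability to leave a box on the wrong side does not imply ballisticity, since it holds throughout the regime \eqref{eq:zero}.
\end{enumerate}
We know of no rigorous answer to either question for noise with non-summable correlations. The classical theory rests on explicit formulas for exit probabilities and hitting times, and these are lost with the Markov property.

The reason to expect a different behaviour is simple. Let $\gamma=2-2H<1$. The noise \eqref{eq:noise} stays large for $r$ steps with probability $e^{-Cr^\gamma}$, so a trap of width $r$ is left in subexponential time. This alone proves nothing, because the noise pushes the walk \emph{backwards} over a distance $r$ with probability $e^{-cr^\gamma}$, where $c$ may be much smaller than $C$. Small obstacles far away from each other can therefore act as one large trap. The dangerous configurations consist of about $r^\gamma$ obstacles arranged like a Cantor set in an interval of length $r$. Their probability and the obvious bound on their holding time have the same exponential order. We show that such a configuration loses a fixed fraction of its depth at each dyadic scale.

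\subsection{Main Results}

\paragraph{Instability of the zero-speed regime.}
Our only assumption on the environment is Solomon's condition for transience:
\begin{itemize}[leftmargin=2.8em]
\item[$\mathbf{(T)}$:] The variables $\omega_x$ are i.i.d.\ and bounded, and $\bE\log\rho_0<0$.
\end{itemize}
The following theorem answers $(\mathrm{Q}_1)$ in the negative.

\begin{theorem}\label{thm:main}
Assume $\mathbf{(T)}$.
\begin{enumerate}[label=(\alph*)]
\item For every $H\in(\frac12,1)$ there is an $s_0>0$ such that the walk driven by $\xi=\zeta+s\xi^H$ is ballistic for all $s\in(0,s_0)$.
\item There is an $H_0>\frac12$ such that the walk driven by $\xi=\xi^H$ is ballistic for all $H\in(\frac12,H_0)$.
\end{enumerate}
\end{theorem}

Under \eqref{eq:zero} the speed vanishes at $s=0$ and at $H=\frac12$. The effect is due to the memory and not to the additional variance: if $\bE\rho_0>1$, then Solomon's theorem shows that a small i.i.d.\ Gaussian perturbation of $\zeta$ leaves the speed at zero.

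\paragraph{Wide traps.}
The phenomenon is not confined to noise which is close to independent.

\begin{theorem}\label{thm:wide}
For every $H\in(\frac12,1)$ there are $p_*\in(0,\frac12)$ and $L_*<\infty$ with the following property. Let $L\ge L_*$ be even and $\omega_x=\chi_{\lfloor x/L\rfloor}$, where the $\chi_k\in\{-1,1\}$ are i.i.d.\ with $\bP(\chi_0=-1)\le p_*$. Then the walk driven by $\xi^H$ is ballistic.
\end{theorem}

With independent noise, the same walk has speed zero as soon as $\bP(\chi_0=-1)\ge(\Phi(-1)/\Phi(1))^L$, see \cite[\S2.1]{Zei04}.

\paragraph{A finite-size criterion.}
We abbreviate
\[
\gamma=2-2H,\qquad \eps=2H-1=1-\gamma,\qquad \Lambda(r)=s^{-2}r^\gamma .
\]
Fix $\omega$, and let $\eta$ be a sequence with values in $[-\infty,\infty)$. An \emph{$\eta$-path} is a sequence $(x_n)$, defined on an interval of times, which obeys the rule \eqref{eq:walk} with $\eta$ in place of $\xi$ and has $x_n+n$ even. We say that $\eta$ \emph{crosses $[x,y]$ rightwards during} a time interval $I$ if some $\eta$-path, defined on a subinterval of $I$, leads from $x$ to $y$. Leftward crossings lead from $y$ to $x$. We write $\PP$ for probabilities with respect to the noise, with $\omega$ fixed.

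\begin{itemize}[leftmargin=4.8em]
\item[$\mathbf{(B)}_{\delta,K}$:] There are $\alpha\in(0,1]$, an even integer $L\ge2$, and $T\in L\N$ such that the vectors $(\omega_x)_{kL\le x<(k+1)L}$, $k\in\Z$, are i.i.d., such that
\begin{equation}\label{eq:scales}
\frac{K}{\alpha\eps}\log\Lambda(L)\le\log T\le\frac{\alpha\Lambda(L)}{K},
\end{equation}
and such that, with $\bP$-probability at least $1-e^{-K/(\alpha\eps)}$,
\begin{equation}\label{eq:box}
\begin{gathered}
\max_{0\le l\le3}\PP\big(\xi-\delta\text{ crosses }[lL,(l+1)L]\text{ leftwards during }[0,T^2]\big)\le e^{-\alpha\Lambda(L)},\\
\PP\big(\xi-\delta\text{ crosses }[0,4L]\text{ rightwards during }[0,T]\big)\ge\tfrac34 .
\end{gathered}
\end{equation}
\end{itemize}
Question $(\mathrm{Q}_2)$ is answered by the next theorem, from which the other two are deduced.

\begin{theorem}\label{thm:criterion}
Let $\delta\in(0,1]$, $M<\infty$, and $H_1\in(\frac12,1)$. There is a $K=K(\delta,M,H_1)$ such that, for every noise \eqref{eq:noise} with $H\in(\frac12,H_1]$ and every environment bounded by $M$, condition $\mathbf{(B)}_{\delta,K}$ implies that the walk is ballistic.
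\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item We prove a linear lower bound on $X_n$, not the convergence of $X_n/n$. We also expect that, for \emph{every} noise \eqref{eq:noise} and every bounded i.i.d.\ environment, the walk in the tilted environment $\omega+F$ has non-zero speed for all but one value of $F\in\R$. This is not proved here. What is missing is a way of verifying the criterion for all parameters.
\item Several ingredients are borrowed. Waiting until the influence of the past noise is small goes back to Hairer \cite{Hai05}. Lower bounds obtained by freezing the past and shifting the remaining Gaussian noise appear there and in \cite{LPS23}. The decomposition in \S\ref{sec:decomposition} is a Gaussian version of the micropulse construction \cite{CM95}, and the margin $\delta$ is used as in the sprinkling arguments of percolation theory. Without its cap, the recursion \eqref{eq:recursion} is of the type studied in \cite{CEGM84,DR14}, where exponential moments are the standard tool.
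\end{enumerate}
\end{remark}

\paragraph{Organization of the article.}
In \S\ref{sec:prelim} we split the noise according to the range of its memory and select the favourable points of the environment. In \S\ref{sec:cycles} we construct a regenerative process which stays below the walk, and estimate its displacement during one cycle. In \S\ref{sec:coarse} this process is compared with a Markov chain, whose passage times are shown to be integrable. The theorems are proved in \S\ref{sec:proofs}.

\subsection{Notation}

The law of the environment is $\bP$, with expectation $\bE$. We write $x\wedge y=\min(x,y)$ and $x_+=\max(x,0)$.

From \S\ref{sec:prelim} to \S\ref{sec:proofcriterion} we assume $\mathbf{(B)}_{\delta,K}$ and put $S=T^2$. In these sections $c,C>0$ depend only on $(\delta,M,H_1)$ and may change from line to line, and $K$ is taken large in terms of the same parameters. In particular $\gamma\ge2-2H_1$ is bounded below, whereas all dependence on $\eps$, $s$, and $\alpha$ is displayed. Since $\Lambda(L)\ge L^\gamma\ge2^\gamma$, \eqref{eq:scales} gives
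\begin{equation}\label{eq:large}
\log T\ge cK\log L,\qquad T\ge\Lambda(L)^K,\qquad \alpha\Lambda(L)\ge K\log T .
\end{equation}
We use these bounds without comment to absorb constants and powers of $S$ into factors of the form $e^{-c\alpha\Lambda(L)}$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monotonicity and Gaussian Inequalities}

Two paths have the same parity at all times, so they cannot exchange their order without meeting. Consequently, if $\eta\le\eta'$, an $\eta$-path which starts weakly below an $\eta'$-path stays weakly below it. Rightward crossings are thus increasing events in the noise, and leftward crossings are decreasing events. A crossing of $[x,y]$ can be shortened so that it stays in $[x,y]$. Its existence therefore depends only on the environment in $[x,y]$.

We need two facts on Gaussian measures. First, if $G$ is a standard Gaussian vector and $\PP(G\in\mathcal{T})\ge\frac12$, then Gaussian isoperimetry \cite{Bor75} gives
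\begin{equation}\label{eq:borell}
\PP\big(\operatorname{dist}(G,\mathcal{T})\ge r\big)\le e^{-r^2/2}.
\end{equation}
Second, let $W$ be a white noise and let $f$ be square integrable. The Cameron--Martin formula and the Cauchy--Schwarz inequality show that, for every measurable set $\mathcal{E}$,
\begin{equation}\label{eq:shift}
\PP(W-f\in\mathcal{E})\ge\PP(W\in\mathcal{E})^2\,e^{-\|f\|_2^2}.
\end{equation}
The set $\mathcal{E}$ may also depend on variables which are independent of $W$.

\subsection{Decomposition of the Noise}\label{sec:decomposition}

Let $W$ be a white noise on $\R\times(0,\infty)$ with intensity $c_Hm^{-\gamma-2}\,du\,dm$, where $c_H=H\eps\gamma(1+\gamma)\le2\eps$. For a Borel set $A$ put
\[
\xi[A]_n=s\int_A\operatorname{Leb}\big([n,n+1]\cap[u,u+m]\big)\,W(du,dm).
\]
Since $c_H\int_0^\infty(m-|t|)_+m^{-\gamma-2}\,dm=H(2H-1)|t|^{2H-2}$, the whole half-plane produces a copy of $s\xi^H$. We work with this copy. Disjoint sets produce independent sequences. The integrand is non-negative and $c_H\int_R^\infty m^{-\gamma-1}\,dm\le2\eps R^{-\gamma}$. Hence
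\begin{equation}\label{eq:cov}
0\le\operatorname{Cov}\big(\xi[A]_n,\xi[A]_{n'}\big)\le\frac{2\eps}{\Lambda\big(\max(R,|n-n'|-1)\big)}\qquad\text{if }A\subset\{m>R\}.
\end{equation}
We write $\xi=\xi^\circ+\sum_{j\in\Z}\beta^j+\sum_{k\ge0}\sum_{i\in\Z}\varphi^{k,i}$ with the independent terms
\begin{align*}
\xi^\circ&=\sigma\zeta+\xi[m\le L],\\
\beta^j&=\xi\big[jS\le u<(j+1)S,\ L<m\le S\big],\\
\varphi^{k,i}&=\xi\big[i2^kS\le u<(i+1)2^kS,\ 2^kS<m\le2^{k+1}S\big].
\end{align*}

\emph{The near part.} The sequence $\xi^\circ$ is stationary. Let $\mathcal{F}_t$ be generated by $(\zeta_n)_{n<t}$ and by $W$ on $\{u<t\}$. Then $(\xi^\circ_n)_{n<t}$ is $\mathcal{F}_t$-measurable, and $(\xi_n^\circ)_{n\ge t+L}$ is independent of $\mathcal{F}_t$.

\emph{The middle pieces.} We call the time interval $[jS,(j+1)S)$ \emph{block} $j$, and we call the intervals $[lL,(l+1)L)$ \emph{cells}. The piece $\beta^j$ vanishes outside the blocks $j$ and $j+1$. It \emph{marks} a cell if $\beta^j_n<-\delta/6$ for some $n$ in this cell. The numbers $N_j$ of cells marked by $\beta^j$ are i.i.d.

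\begin{lemma}\label{lem:marks}
For all $h\ge1$ we have $\PP(N_0\ge h)\le e^{-c\Lambda(hL)}$.
\end{lemma}

\begin{proof}
Write $\beta^0$ as a linear image of a standard Gaussian vector $G$. Let $\mathcal{T}$ be the set of values of $G$ for which $\beta^0\ge-\delta/12$ everywhere. By \eqref{eq:cov}, $\PP(G\notin\mathcal{T})\le2Se^{-c\Lambda(L)}\le\frac12$. If $t_1,\dots,t_h$ lie in distinct cells, then \eqref{eq:cov} also gives
\[
\operatorname{Var}\Big(\sum_{i=1}^h\beta^0_{t_i}\Big)\le\frac{2\eps h}{\Lambda(L)}\Big(3+2\sum_{l=1}^hl^{-\gamma}\Big)\le\frac{10h^{1+\eps}}{\Lambda(L)}=\frac{10h^2}{\Lambda(hL)}.
\]
On $\{N_0\ge h\}$ we can choose such times with $\sum_i\beta^0_{t_i}<-h\delta/6$. The same linear functional of $G$ is at least $-h\delta/12$ on $\mathcal{T}$. Thus $\operatorname{dist}(G,\mathcal{T})\ge c\sqrt{\Lambda(hL)}$, and \eqref{eq:borell} applies.
\end{proof}

\emph{The far pieces.} We say that $\varphi^{k,i}$ \emph{starts} at time $i2^kS$ and has \emph{span} $3\cdot2^kS$. It vanishes outside its \emph{support} $[i2^kS,(i+3)2^kS)$. We call it \emph{bad} if it takes a value below $-\frac{\delta}{18}(1-2^{-\gamma/4})2^{-k\gamma/4}$. For each $k$, every time lies in three supports. Therefore
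\begin{equation}\label{eq:farsum}
\sum_{k,i}\varphi^{k,i}_n\ge-\delta/6\qquad\text{unless $n$ lies in the support of a bad piece.}
\end{equation}
By \eqref{eq:cov}, the probability $P_k$ that $\varphi^{k,i}$ is bad satisfies
\begin{equation}\label{eq:far}
P_k\le3\cdot2^kS\exp\big(-c2^{k\gamma/2}\Lambda(S)\big),\qquad\text{whence}\qquad\sum_{k\ge0}(2^kS)^2P_k\le e^{-c\Lambda(S)}.
\end{equation}

\subsection{Good Points of the Environment}

A point $x\in L\Z$ is \emph{good} if the shifted environment $(\omega_{x-2L+y})_{y\in\Z}$ satisfies \eqref{eq:box}. Let $A_x$ be the event that, during $[L,S]$, the sequence $\xi^\circ-\delta/2$ crosses $[x-2L,x+2L]$ rightwards and crosses none of the intervals $[x+lL,x+(l+1)L]$, $-2\le l\le1$, leftwards.

\begin{lemma}\label{lem:good}
There is a number $q\le e^{-c\alpha\Lambda(L)}$ such that every good point $x$ satisfies $\PP(A_x^c)\le q$ and
\begin{equation}\label{eq:natural}
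\PP\big(\xi^\circ-\delta/2\text{ crosses }[x,x+L]\text{ leftwards during }[0,S]\big)\le q .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, we have $\xi^\circ-\delta/2\ge\xi-\delta$ on $[0,S]$ outside an event of probability $2Se^{-c\Lambda(L)}$. Together with \eqref{eq:box}, this bounds the probabilities of the leftward crossings. It also shows that $\xi^\circ-\delta/2$ crosses $[x-2L,x+2L]$ rightwards during $[0,T]$ with probability at least $\frac12$. The windows $[L+2iT,L+(2i+1)T]$, $0\le i<T/4$, give independent trials. They all fail with probability at most $2^{-T/4}\le e^{-\Lambda(L)}$.
\end{proof}

The indicators of the events $\{kL\text{ is good}\}$, $k\in\Z$, form a $4$-dependent sequence. By \cite[Theorem 1.3]{LSS97}, a $4$-dependent Bernoulli sequence whose failure probabilities are at most a small number $p'$ dominates an i.i.d.\ sequence with failure probability $C(p')^{1/9}$. We may therefore enlarge the probability space of the environment and select a set of good points which contains each point of $L\Z$ independently with probability $1-p$, where
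\begin{equation}\label{eq:p}
0<p\le e^{-cK/(\alpha\eps)}.
\end{equation}
The selected points are called \emph{anchors}. We enumerate them as $\dots<g_{-1}<0\le g_0<g_1<\cdots$. They are independent of the noise.

\section{The Regeneration Structure}\label{sec:cycles}

In this section the environment and the anchors are fixed.

\subsection{A Process Below the Walk}

We group the blocks $0,1,2,\dots$ into \emph{cycles}. A cycle ends with the first of its blocks $j$ for which $N_j=0$, and the next cycle begins immediately afterwards. Let $\cK$ be the number of blocks in a cycle, and let $\cN$ be the sum of their $N_j$. The pairs $(\cK,\cN)$ of successive cycles are i.i.d. Moreover $\cK\le\cN+1$, and $\cK$ is geometric with mean at most $2$.

For small $c$, Lemma~\ref{lem:marks} shows that the submultiplicative function $F(h)=e^{c\Lambda(hL)}$ satisfies $\EE[F(N_0);N_0\ge1]\le\frac12$. Hence $\EE F(\cN)\le\sum_{k\ge0}2^{-k}=2$, and
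\begin{equation}\label{eq:N}
\PP(\cN\ge h)\le2e^{-c\Lambda(hL)},\qquad h>0.
\end{equation}
A cycle is \emph{lost} if a bad far piece starts during it. It is \emph{regular} if it is not lost and $\cK=1$. We define a process $Y$, started from an even integer, by the following rules.
\begin{itemize}
\item During a lost cycle $Y$ steps to the left. At the end of the cycle it is lowered by twice the largest span of the bad pieces which started in it.
\item During any other cycle $Y$ is an $\eta$-path. Here $\eta_n=-\infty$ in the first $L$ steps of the cycle and in all cells marked by the pieces $\beta^j$ of its blocks. At the remaining times $n$ of block $j$ we put $\eta_n=\xi^\circ_n+\beta^j_n-\delta/3$, so that
\begin{equation}\label{eq:eta}
\eta_n\ge\xi_n^\circ-\delta/2 .
\end{equation}
\item Between two cycles, $Y$ may be lowered by any even amount.
\end{itemize}

\begin{lemma}\label{lem:below}
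There is a finite random integer $n_0$, depending only on the far pieces that start before time $0$, such that $Y_0\le-2n_0$ implies $Y_n\le X_n$ for all $n\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:far} and the Borel--Cantelli lemma, we can choose $n_0\ge S$ beyond the supports of all bad pieces that start before time $0$. For $n\le n_0$ we have $Y_n\le-2n_0+n\le X_n$.

Let $n\ge n_0$ and suppose that $Y\le X$ up to time $n$. If the step at time $n$ belongs to a lost cycle, then $Y_{n+1}\le Y_n-1\le X_{n+1}$. Assume now that it does not.

Suppose first that $n$ lies in the support of a bad piece of span $\ell$. This piece started in an earlier cycle, which was lost and ended at a time $t$ with $t\le n<t+\ell$. Then $Y_t\le X_t-2\ell$, and so $Y_{n+1}\le Y_t+\ell\le X_t-\ell\le X_{n+1}$.

In the remaining case it suffices to check that $\eta_n\le\xi_n$. Let $n$ lie in block $j\ge1$ and let $\eta_n>-\infty$. If block $j-1$ belongs to the current cycle, then the cell of $n$ is not marked by $\beta^{j-1}$. Otherwise $N_{j-1}=0$. Either way $\beta^{j-1}_n\ge-\delta/6$, and \eqref{eq:farsum} gives $\xi_n\ge\xi_n^\circ+\beta^j_n-\delta/3=\eta_n$.
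\end{proof}

Consider a cycle which begins at time $t$. The motion of $Y$ in this cycle uses only $(\xi^\circ_n)_{n\ge t+L}$, the pieces $\beta^j$ with $jS\ge t$, and the far pieces that start at time $t$ or later. These are independent of $n_0$ and of everything used in earlier cycles. The law of the first two ingredients does not depend on $t$. For the third we shall only use that, for each $k$, at most one piece $\varphi^{k,i}$ starts in each block.

\subsection{Estimates for One Cycle}

\begin{proposition}\label{prop:cycle}
There is a number $a=c\alpha\le1$ such that the following holds with
\[
\nu(u)=u^{-2}\exp\big(-2a\Lambda(uL\wedge S)\big).
\]
Let $Y$ and $Y'$ be the positions at the beginning and at the end of a cycle, before any optional lowering at its end. Conditionally on the earlier cycles:
\begin{enumerate}[label=(\roman*)]
\item If $Y\ge g_i$, then $\PP(Y'\ge g_i+L)\ge\frac12$.
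\item If $Y\ge g_i$, then $\PP(Y'<g_{i-u+1})\le\nu(u)$ for all integers $u\ge1$.
\item If $Y\ge g_i-D$ for an integer $D\in[L,S/8]$, then $\PP(Y'\ge g_i)\ge e^{-C\Lambda(D)}$.
\item For every $Y$ we have $\PP(Y'\ge Y+S/2)\ge e^{-C\Lambda(S)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We count time from the beginning of the cycle. In (i) and (ii) we may assume $Y=g_i$ by monotonicity.

(i) Put $x=g_i$. Suppose that the cycle is regular and $A_x$ occurs, so that \eqref{eq:eta} holds on $[L,S)$. At time $L$ the path is at $x-L$. It never reaches $x-2L$, as this would require a leftward crossing. It therefore lies above the rightward crossing of $[x-2L,x+2L]$ and reaches $x+2L$. After that it cannot return to $x+L$. By Lemmas~\ref{lem:marks} and \ref{lem:good} and by \eqref{eq:far},
\begin{equation}\label{eq:advance}
\PP(Y'<g_i+L)\le e^{-c\alpha\Lambda(L)}\le\tfrac12 .
\end{equation}

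(ii) Let $E_u=\{Y'<g_{i-u+1}\}$. On a lost cycle, $E_u$ implies $Y-Y'\ge u$. Since $\cK$ is independent of the far pieces, \eqref{eq:far} yields
\begin{equation}\label{eq:lost}
\PP(E_u,\text{ lost})\le u^{-2}\,\EE\Big[\cK\sum_{k\ge0}P_k\,(\cK S+6\cdot2^kS)^2\Big]\le u^{-2}e^{-c\Lambda(S)}.
\end{equation}
We claim that
\begin{equation}\label{eq:notlost}
\PP(E_u,\text{ not lost})\le e^{-c\alpha\Lambda(uL)}.
\end{equation}
For $u<8$ this follows from \eqref{eq:advance}. Let $u\ge8$. On the event in \eqref{eq:notlost}, the path crosses the $u-1$ intervals $[g_l,g_l+L]$, $i-u<l<i$, leftwards one after the other. Each crossing takes at least $L$ steps. Discard the crossings which meet a marked cell, meet the first $L$ steps, or are not contained in a single block. A cell meets at most two crossings, so at most $2\cN+1+(\cK-1)\le3\cN+1$ crossings are discarded.

Suppose that $\cN\le u/12$. Then at least $u/2$ crossings remain. Keeping every second one, we obtain $h=\lceil u/4\rceil$ crossings which are at least $L$ steps apart, each inside one of the first $u$ blocks. By \eqref{eq:eta}, $\xi^\circ-\delta/2$ crosses the same intervals leftwards during the same periods. There are at most $2^u$ choices for the $h$ intervals and at most $4^u$ choices for the non-decreasing sequence of their blocks.

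Fix such a choice. Put $\tau_0=0$. Let $\tau_l$ be the first time at which $\xi^\circ-\delta/2$ completes a leftward crossing of the $l$th interval which lies in the prescribed block and starts at time $\tau_{l-1}+L$ or later. These are $(\mathcal{F}_t)$-stopping times, and they are even when finite. The near part from time $\tau_{l-1}+L$ on is independent of $\mathcal{F}_{\tau_{l-1}}$. Thus \eqref{eq:natural} gives $\PP(\tau_h<\infty)\le q^h$. Together with \eqref{eq:N}, we obtain
\[
\PP(E_u,\text{ not lost})\le2e^{-c\Lambda(uL)}+8^uq^{u/4}.
\]
This proves \eqref{eq:notlost}, because $u\Lambda(L)\ge\Lambda(uL)$. Finally $\alpha\Lambda(uL)\ge Ku^\gamma$, so \eqref{eq:lost} and \eqref{eq:notlost} imply (ii) for a suitable $a=c\alpha$.

(iii) and (iv) Fix an anchor $x$ and an integer $y\in[8,S-L]$. Let $\beta$ be the middle piece of the first block. Let $\mathcal{E}$ be the event that the cycle is regular, that $A_x$ occurs, and that $\xi^\circ_n+\beta_n<-16$ for at most $y/16$ of the times $n\in[L,L+y)$. Since $\operatorname{Var}(\xi_n^\circ+\beta_n)\le2$, the inequalities of Chebyshev and Markov show that the last requirement fails with probability at most $\frac18$. Hence $\PP(\mathcal{E})\ge\frac12$. We shift $W$ by
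\[
f(u,m)=As^{-1}y^{-\eps}\,m\,\mathbf{1}\{L\le u<L+y,\ m\le y/16\},\qquad A=\frac{32(M+18)}{\gamma}.
\]
Its norm satisfies
\[
\|f\|_2^2=A^2s^{-2}y^{1-2\eps}c_H\int_0^{y/16}m^{-\gamma}\,dm\le2A^2\Lambda(y).
\]
The shift affects only $\xi^\circ$ and $\beta$, and it decreases neither. It therefore preserves regularity and $A_x$. For $L+y/16\le n<L+y$ it raises $\xi^\circ_n+\beta_n$ by
\[
Ay^{-\eps}c_H\int_0^{y/16}m^{-\gamma}\,dm=AH\gamma(1+\gamma)16^{-\eps}\ge M+18 .
\]
By \eqref{eq:shift}, the following event thus has probability at least $e^{-C\Lambda(y)}$: the cycle is regular, $A_x$ occurs, and $\eta_n>M$ for all but $y/8+1$ of the times in $[L,L+y)$. On this event the position at time $L+y$ is at least $Y-L+\frac34y-2$, whatever the environment.

The choice $y=S-L$ gives (iv). For (iii) take $x=g_i$ and $y=6D$. The position at time $L+y$ is then at least $x+L$, and $A_x$ prevents a return to $x$ before the cycle ends.
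\end{proof}

\section{The Coarse-Grained Walk}\label{sec:coarse}

A large gap between anchors can be crossed by means of Proposition~\ref{prop:cycle}(iii) and (iv). Since $\Lambda$ is concave, it may be cheaper to cross several nearby gaps at once. We first decide which gaps are to be crossed together.

In this section $\bE$ refers to the law under which the gaps $(g_{i+1}-g_i)/L$, $i\in\Z$, are i.i.d.\ and equal $\ell\ge1$ with probability $(1-p)p^{\ell-1}$. The true law of the gaps differs only in $g_0-g_{-1}$ and is absolutely continuous with respect to this one. Almost sure statements therefore carry over.

\subsection{A Hierarchical Partition}

Let $C_0,C_1\ge4$ be constants depending only on $(\delta,M,H_1)$. They are specified in Lemmas~\ref{lem:chain} and \ref{lem:tree}, respectively. Put
\[
b=\frac{a\eps}{C_1},\qquad\theta=\frac{b}{4C_0},\qquad J=\Big\lceil\frac2\theta\log\Lambda(L)\Big\rceil,\qquad\Lambda_j=\Lambda(2^jL).
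\]
Since $J\le C(\alpha\eps)^{-1}\log\Lambda(L)$, \eqref{eq:scales} and \eqref{eq:large} ensure that
\begin{equation}\label{eq:J}
J\le\log T,\qquad 2^JL\le S/2 .
\end{equation}
A \emph{dyadic interval of level} $j\in\{0,\dots,J\}$ is a set of indices $Q=\{i2^j,\dots,(i+1)2^j-1\}$. We associate with it
\[
D(Q)=g_{\max Q+1}-g_{\min Q},\qquad r(Q)=\Big\lceil\frac{D(Q)}{2^jL}\Big\rceil .
\]
At level $0$ let $w(Q)=0$ if $D(Q)=L$, and $w(Q)=C_0r(Q)\Lambda_0$ otherwise. If $Q$ has level $j\ge1$ and halves $Q',Q''$, let
\begin{equation}\label{eq:recursion}
w(Q)=\min\Big\{C_0r(Q)\Lambda_j,\ \big(w(Q')+w(Q'')-b\Lambda_j\big)_+\Big\}.
\end{equation}
One should think of $w(Q)$ as the depth of the trap formed by $Q$. The first term is the cost of crossing $Q$ at once. In the second term, $b\Lambda_j$ is a share of the cost of the backward jumps through which the obstacles in $Q$ cooperate.

We call $Q$ \emph{pushed} if $w(Q)=C_0r(Q)\Lambda_j$. Let $\cQ$ be the partition of $\Z$ into the maximal pushed intervals and the remaining singletons. The latter are called \emph{free}. They have $D(Q)=L$ and $w(Q)=0$.

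For a single gap, $\bE e^{w(Q)}$ is in general infinite. The recursion improves the integrability by the factor $1+\theta$ at each level.

\begin{lemma}\label{lem:moment}
Every dyadic interval $B$ of level $J$ satisfies $\bE e^{w(B)}\le2$.
\end{lemma}

\begin{proof}
Let $\lambda_0=4/b$ and $\lambda_j=\lambda_0(2^\gamma(1+\theta))^j$. Since $\theta\le\eps/4$, we have $1+\theta\le2^\eps$ and hence $\lambda_j\le2^j\lambda_0$. For $Q$ of level $j$ put
\[
y=w(Q)/\Lambda_j,\qquad z_j=\bE\big[e^{\lambda_jy};\,y>0\big].
\]
We show by induction that $z_j\le1$.

We first estimate the contribution of the event that $\ell=D(Q)/L\ge2^{j+1}$. On this event $\lambda_jy\le2^j\lambda_0C_0r(Q)\le2\lambda_0C_0\ell$. Each such value of $\ell$ has probability at most $2^\ell p^{\ell-2^j}\le(2\sqrt p)^\ell$. The contribution is therefore at most
\[
\sum_{\ell\ge2}\big(2\sqrt p\,e^{2\lambda_0C_0}\big)^\ell\le\tfrac12,
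\]
where we used \eqref{eq:p} and $\lambda_0\le C/(\alpha\eps)$. In particular $z_0\le\frac12$.

Let now $j\ge1$, $\ell<2^{j+1}$, and $y>0$. Then $y\le2C_0$, so $\theta y\le b/2$. Moreover $y\le2^{-\gamma}(y'+y'')-b$, where $y'$ and $y''$ belong to the two halves of $Q$. It follows that $y'+y''>0$ and
\[
\lambda_jy=2^\gamma\lambda_{j-1}(y+\theta y)\le\lambda_{j-1}(y'+y'')-\tfrac12\lambda_0b=\lambda_{j-1}(y'+y'')-2 .
\]
The halves are independent. Thus $z_j\le\frac12+e^{-2}(2z_{j-1}+z_{j-1}^2)\le\frac12+3e^{-2}\le1$.

By the choice of $J$ we have $\lambda_J/\Lambda_J=\lambda_0(1+\theta)^J/\Lambda(L)\ge1$. Hence $\bE e^{w(B)}\le1+z_J\le2$.
\end{proof}

For disjoint intervals we write $Q'<Q$ if $Q'$ lies to the left of $Q$. In this case we put $d(Q,Q')=\min Q-\max Q'\ge1$. The next lemma justifies the subtraction in \eqref{eq:recursion}.

\begin{lemma}\label{lem:tree}
For a suitable $C_1$ the following holds. Let $Q_0>Q_1>\dots>Q_k$ belong to $\cQ$ and put $d_i=d(Q_{i-1},Q_i)$. Let $\mathcal{B}$ be the set of intervals of level $J$ which contain one of the $Q_i$. Then
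\[
\frac12\sum_{i=0}^kw(Q_i)-a\sum_{i=1}^k\Lambda(d_iL\wedge S)\le\Lambda_J+\sum_{B\in\mathcal{B}}w(B).
\]
\end{lemma}

\begin{proof}
Let $n_j$ be the number of intervals of level $j$ which strictly contain one of the $Q_i$. Such an interval $R$ is not pushed, so $w(R')+w(R'')\le w(R)+b\Lambda_j$. Summing over all these $R$ and using $w\ge0$, we get
\begin{equation}\label{eq:telescope}
\sum_{i=0}^kw(Q_i)\le\sum_{B\in\mathcal{B}}w(B)+b\sum_{j=1}^Jn_j\Lambda_j .
\end{equation}
Put $e_i=\min Q_{i-1}-\min Q_i=d_i+|Q_i|-1$. To visit three different intervals of level $j$, the decreasing sequence $(\min Q_i)$ has to travel a distance of at least $2^j$. Therefore
\[
n_j\le2+2\sum_{i=1}^k\big(1\wedge e_i2^{-j}\big).
\]
For every $e\ge1$, summing separately over $2^j\le e$ and $2^j>e$ gives
\[
\sum_{j=1}^J2^{j\gamma}\big(1\wedge e2^{-j}\big)\le\Big(\frac1{1-2^{-\gamma}}+\frac1{1-2^{-\eps}}\Big)(e\wedge2^J)^\gamma\le\frac C\eps(e\wedge2^J)^\gamma .
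\]
Here it is essential that $H>\frac12$. By \eqref{eq:J} and the subadditivity of $\Lambda$, we can thus choose $C_1$ so that
\[
\sum_{j=1}^Jn_j\Lambda_j\le\frac{C_1}{\eps}\Big(\Lambda_J+\sum_{i=1}^k\Lambda(d_iL\wedge S)+\sum_{i=1}^k\Lambda\big((|Q_i|-1)L\big)\Big).
\]
If $|Q_i|>1$, then $Q_i$ is pushed. Hence $\Lambda((|Q_i|-1)L)\le w(Q_i)/2$ for all $i$. Insert these bounds into \eqref{eq:telescope} and recall that $bC_1/\eps=a\le1$.
\end{proof}

\subsection{Comparison with a Markov Chain}

Given the anchors, let $Z$ be the following Markov chain on $\cQ$. From $Q$ it moves to the right neighbour of $Q$ with probability $\pi_Q=\frac12e^{-w(Q)/4}$. For each $u\ge1$, it moves to the element of $\cQ$ containing $\min Q-u$ with probability $2\nu(u)-2\nu(u+1)$. Otherwise it stays at $Q$. This makes sense because $2\nu(1)\le\frac12$. A step taken from $Q$ has \emph{cost} $r(Q)$.

\begin{lemma}\label{lem:chain}
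For a suitable $C_0$, the process $Y$ can be coupled with $Z$ as follows. Each step of $Z$ from a state $Q$ corresponds to at least one and at most $r(Q)$ consecutive cycles. At their beginning $Y=g_{\min Q}$.
\end{lemma}

\begin{proof}
Let $Q$ have level $j$. Put $i=\min Q$ and $D=D(Q)$, and suppose that $Y=g_i$. We make an attempt to reach $g_{\max Q+1}=g_i+D$.

If $Q$ is free, we run one cycle. The attempt succeeds with probability at least $\frac12=\pi_Q$ by Proposition~\ref{prop:cycle}(i).

If $Q$ is pushed and $D\le S/8$, we again run one cycle. By (iii), it succeeds with probability at least $e^{-C\Lambda(D)}\ge e^{-Cr(Q)\Lambda_j}$.

If $Q$ is pushed and $D>S/8$, we run up to $\lceil2D/S\rceil$ cycles. This number is at most $r(Q)$ by \eqref{eq:J}. Using (iv) and auxiliary randomness, we declare each cycle successful on a subset of $\{Y'\ge Y+S/2\}$ which has conditional probability exactly $e^{-C\Lambda(S)}\le\frac12$. We stop at the first failure. Since $\Lambda(t)/t$ is decreasing, all cycles succeed with probability at least $e^{-CD\Lambda(S)/S}\ge e^{-Cr(Q)\Lambda_j}$.

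For large $C_0$, the attempt thus succeeds with probability at least $\pi_Q$ in every case. Each of its cycles starts at or above $g_i$, and their expected number is at most $2$. By (ii), the attempt ends below $g_{i-u+1}$ with probability at most $2\nu(u)$.

Let $O=\max Q+1$ if the attempt succeeds. Otherwise let $O$ be the largest $l\le i$ with $g_l\le Y$ at its end. We have shown that $O$ stochastically dominates a variable $O'$ with
\[
\PP(O'=\max Q+1)=\pi_Q,\qquad\PP(O'\le i-u)=2\nu(u),\quad u\ge1,
\]
which equals $i$ otherwise. We sample $O'\le O$ with this conditional law, move $Z$ to the element $Q'\in\cQ$ containing $O'$, and lower $Y$ to $g_{\min Q'}$.
\end{proof}

\subsection{Integrability of the Passage Times}

For $Q\in\cQ$, let $t_Q$ be the expected cost, given the anchors, which $Z$ accumulates on its way from $Q$ to the right neighbour of $Q$.

\begin{proposition}\label{prop:passage}
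Every interval $B_0$ of level $J$ satisfies $\bE\sum_{Q\in\cQ,\,Q\subset B_0}t_Q<\infty$.
\end{proposition}

\begin{proof}
The chain skips no state when it moves to the right. From $Q$ it jumps to $Q'<Q$ or further with probability $2\nu(d(Q,Q'))$. Suppose first that all jumps are truncated at some state far to the left, so that all expected costs are finite. Decomposing according to the first step gives
\[
\pi_Qt_Q=r(Q)+\sum_{Q'<Q}2\nu\big(d(Q,Q')\big)t_{Q'},
\]
where the sum runs over the remaining states. We iterate this identity and use $r(Q)\le e^{w(Q)/4}$. Removing the truncation by Fatou's lemma, we obtain
\[
t_{Q_0}\le\sum_{k\ge0}\ \sum_{Q_0>Q_1>\dots>Q_k}\ \prod_{i=0}^k2e^{w(Q_i)/2}\prod_{i=1}^k2\nu(d_i),
\]
with $Q_i\in\cQ$ and $d_i=d(Q_{i-1},Q_i)$. Since $\nu(d)\le d^{-2}e^{-a\Lambda(L)}e^{-a\Lambda(dL\wedge S)}$, Lemma~\ref{lem:tree} bounds each summand by
\[
2e^{\Lambda_J}\prod_{i=1}^k\big(4d_i^{-2}e^{-a\Lambda(L)}\big)\prod_{B\in\mathcal{B}}e^{w(B)}.
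\]
We sum this bound over \emph{all} decreasing sequences of disjoint dyadic intervals, which form a deterministic set. There are fewer than $2^{J+1}$ choices for $Q_0\subset B_0$. Given $Q_{i-1}$ and $d_i$, there are at most $J+1$ choices for $Q_i$. Distinct intervals of level $J$ are independent, so the last product has expectation at most $2^{k+1}$ by Lemma~\ref{lem:moment}. Altogether,
\[
\bE\sum_{Q\in\cQ,\,Q\subset B_0}t_Q\le2^{J+3}e^{\Lambda_J}\sum_{k\ge0}\Big(8(J+1)e^{-a\Lambda(L)}\sum_{d\ge1}d^{-2}\Big)^k .
\]
The series converges, because $J\le\log T\le\alpha\Lambda(L)/K$ and $a=c\alpha$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:criterion}}\label{sec:proofcriterion}

Let $B_m=\{m2^J,\dots,(m+1)2^J-1\}$. We start $Z$ in the leftmost state of some $B_{m_0}$, with $m_0\le0$ so small that $Y_0\le-2n_0$. Then $Y\le X$ by Lemma~\ref{lem:below}.

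Let $\Gamma_m$ be the cost accumulated by $Z$ between its first visits to $B_m$ and to $B_{m+1}$. It is finite by Proposition~\ref{prop:passage}. Given the gaps, the $\Gamma_m$ are independent, and the law of $\Gamma_m$ is a fixed function of the gaps shifted by $m2^J$. For i.i.d.\ gaps, $(\Gamma_m)_{m\ge0}$ can thus be realized as a factor of an i.i.d.\ sequence. It is therefore stationary and ergodic, and its mean $\bar\Gamma\ge1$ is finite by Proposition~\ref{prop:passage}. Almost surely,
\[
\frac1m\sum_{l=0}^{m-1}\Gamma_l\to\bar\Gamma,\qquad\frac{\Gamma_m}{m}\to0 .
\]
By absolute continuity, the same holds for the true law of the gaps.

Let $\tau_m$ be the time, counted in steps of the walk, at which $Z$ first visits $B_m$. At most $\Gamma_m$ cycles elapse between $\tau_m$ and $\tau_{m+1}$. The durations of the cycles are i.i.d.\ with mean at most $2S$. The strong law of large numbers therefore gives
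\[
\limsup_{m\to\infty}\frac{\tau_m}{m}\le2S\bar\Gamma,\qquad\tau_{m+1}-\tau_m=o(m).
\]
For $m\ge0$ we have $X_{\tau_m}\ge Y_{\tau_m}=g_{m2^J}\ge m$. Hence $X_n\ge m-(\tau_{m+1}-\tau_m)$ for $\tau_m\le n<\tau_{m+1}$. We conclude that $\liminf X_n/n\ge(2S\bar\Gamma)^{-1}$ almost surely. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

In this subsection constants may depend on the law of $\omega_0$. We begin with standard estimates for independent noise.

\begin{lemma}\label{lem:solomon}
Assume $\mathbf{(T)}$. There are $\delta,\kappa\in(0,1]$ such that, for all even $L,T\ge2$,
\begin{align*}
\bE\,\PP\big(\zeta-2\delta\text{ crosses }[0,L]\text{ leftwards during }[0,T^2]\big)&\le T^2e^{-cL},\\
\bE\,\PP\big(\zeta-2\delta\text{ does not cross }[0,4L]\text{ rightwards during }[0,T]\big)&\le CLT^{-\kappa}.
\end{align*}
\end{lemma}

\begin{proof}
Put $p_x=\Phi(\omega_x-2\delta)$ and $\tilde\rho_x=(1-p_x)/p_x$. For small $\delta$ we still have $\bE\log\tilde\rho_0<0$. Hence $\bE\tilde\rho_0^\kappa<1$ for some $\kappa\in(0,1]$.

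A leftward crossing contains a path which starts from $L-1$, at one of at most $T^2$ times, and reaches $0$ before $L$. By the gambler's ruin formula, each starting time contributes at most $1\wedge\tilde\rho_1\cdots\tilde\rho_{L-1}\le(\tilde\rho_1\cdots\tilde\rho_{L-1})^\kappa$. This gives the first bound.

The path started from $0$ needs the mean time
\[
V=\sum_{y=0}^{4L-1}\sum_{x\le y}p_x^{-1}\tilde\rho_{x+1}\cdots\tilde\rho_y
\]
to reach $4L$, see \cite[\S2.1]{Zei04}. Subadditivity of $t\mapsto t^\kappa$ gives $\bE V^\kappa\le CL$. The second probability is at most $1\wedge(V/T)\le(V/T)^\kappa$ by Markov's inequality.
\end{proof}

\begin{lemma}\label{lem:coupling}
For $H\in(\frac12,\frac34]$, there is a jointly Gaussian coupling of $\xi^H$ and $\zeta$ with $\operatorname{Var}(\xi^H_n-\zeta_n)\le C\eps^2$.
\end{lemma}

\begin{proof}
Let $G_h(t)=(t+1)_+^h-t_+^h$ for $h>0$, and $G_0=\mathbf{1}_{(-1,0]}$. By \cite{MvN68}, we can take $\xi^H_n=\|G_h\|_2^{-1}\int G_h(n-u)\,dB_u$ with $h=\eps/2$ and a two-sided Brownian motion $B$. The choice $h=0$ produces $\zeta$. Uniformly in $h\in(0,\frac14]$, the derivative $|\partial_hG_h(t)|$ is bounded by $C(1+|\log|t||+|\log(1+t)|)$ on $(-1,2]$, and by $Ct^{-3/4}\log t$ on $[2,\infty)$. This bound is square integrable, so $\|G_h-G_0\|_2\le Ch$. The claim follows since $\|G_0\|_2=1$.
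\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Lemma~\ref{lem:solomon}. Take $K$ from Theorem~\ref{thm:criterion}, with $H_1=H$ in case (a) and $H_1=\frac34$ in case (b). We verify $\mathbf{(B)}_{\delta,K}$ as $s\to0$ in case (a), and as $\eps\to0$ in case (b). Choose an even $L$ and $T\in L\N$ with
\begin{align*}
\text{(a)}\qquad&L\sim s^{-2},&&\log T\sim L^{(1+\gamma)/2},&&\text{so that }\Lambda(L)\sim L^{1+\gamma};\\
\text{(b)}\qquad&L\sim\eps^{-3/2},&&\log T\sim\eps^{-5/4},&&\text{so that }\Lambda(L)=L^{1-\eps}\sim L .
\end{align*}
In both cases $\log L=o(\log T)$ and $\log T=o(L)$. Moreover $\operatorname{Var}(\xi_n-\zeta_n)\le C/L$, where we use Lemma~\ref{lem:coupling} in case (b). Hence $\xi-\delta\ge\zeta-2\delta$ on $[0,T^2]$ outside an event of probability $2T^2e^{-cL}$.

By Lemma~\ref{lem:solomon} and monotonicity, there is a constant $c_*\in(0,\frac12]$ such that eventually the following holds. Each leftward crossing in \eqref{eq:box} has averaged probability at most $e^{-2c_*L}$, and the rightward crossing fails with averaged probability at most $T^{-\kappa/2}$. Put $\alpha=c_*L/\Lambda(L)$, which is eventually at most $1$. By Markov's inequality, \eqref{eq:box} holds with $\bP$-probability at least
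\[
1-4e^{-c_*L}-4T^{-\kappa/2}\ge1-T^{-\kappa/3}.
\]
The upper bound in \eqref{eq:scales} holds since $\log T=o(L)$. The lower bound in \eqref{eq:scales} and the inequality $T^{-\kappa/3}\le e^{-K/(\alpha\eps)}$ both follow from
\[
\frac{\log\Lambda(L)}{\alpha\eps}=o(\log T).
\]
Indeed, the left-hand side is $O(L^\gamma\log L)$ in case (a), and $O(\eps^{-1}\log\eps^{-1})$ in case (b). Thus Theorem~\ref{thm:criterion} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wide}}

Here $\sigma=0$ and $s=M=1$, and constants depend on $H$ only. Let $\delta=\frac12$, take $K$ from Theorem~\ref{thm:criterion} with $H_1=H$, and choose $T\in L\N$ with $\log T\sim L^{\gamma/2}$.

Consider first the constant environment $\omega\equiv1$. A $(\xi-\delta)$-path steps to the left at time $k$ exactly when $\xi_k\le-\frac12$. Let $\psi$ be a $4$-Lipschitz function with $\mathbf{1}_{(-\infty,-1/2]}\le\psi\le\mathbf{1}_{(-\infty,-1/4]}$. Then $\EE\psi(\xi_0)\le\Phi(-\frac14)<0.41$. The covariance matrix of $(\xi_k)_{0\le k<n}$ has non-negative entries and row sums at most $2n^\eps$. Hence $\sum_{k=0}^{n-1}\psi(\xi_k)$ is a function of a standard Gaussian vector with squared Lipschitz constant at most $32n^{1+\eps}$. Gaussian concentration gives
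\[
\PP\big(\text{at least $0.45n$ of $n$ given consecutive steps go to the left}\big)\le e^{-cn^\gamma}.
\]
A leftward crossing of an interval of length $L$ consists of $n\ge L$ steps, most of which go to the left. Its probability during $[0,T^2]$ is therefore at most $T^2\sum_{n\ge L}e^{-cn^\gamma}\le e^{-\alpha L^\gamma}$, for some $\alpha=\alpha(H)\in(0,1]$ and all large $L$. Taking $n=40L\le T$ shows that $[0,4L]$ is crossed rightwards during $[0,T]$ with probability tending to one.

Crossings depend only on the environment in the crossed interval. For large $L$, \eqref{eq:box} thus holds whenever $\chi_0=\dots=\chi_4=1$, and \eqref{eq:scales} holds as well. Condition $\mathbf{(B)}_{\delta,K}$ is therefore satisfied with $p_*=\frac15e^{-K/(\alpha\eps)}$, and Theorem~\ref{thm:criterion} applies. \qed

\end{document}
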